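\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Flat Minkowski planes of type II.A.15]{Flat Minkowski planes of Klein--Kroll type II.A.15 from affine deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct flat Minkowski planes of Klein--Kroll type II.A.15. Of the fourteen types admitted by Steinke's classification, this was the only one for which no example was known, so the determination of the Klein--Kroll types of flat Minkowski planes is now complete. The planes are deformations of the classical one, depend on a functional parameter, and have smooth circles. We determine all isomorphisms between them, and obtain continuum many pairwise non-isomorphic planes of the missing type. More generally, we show that every closed subgroup of the affine group of the real line is the full automorphism group of continuum many flat Minkowski planes.
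\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Flat Minkowski planes are the circle geometries on the torus modelled on the plane sections of a ruled quadric in real projective $3$-space. Schenkel \cite{Sch} developed their general theory and determined the planes whose automorphism group has dimension at least four. Many non-classical families have been found (see for instance \cite{Har, AG, Ho} and \cite[Chapter 4]{PS}), and three-dimensional groups are studied in \cite{CHS}.

In analogy with the Lenz--Barlotti classification of projective planes, Klein and Kroll \cite{KK, Kl} sorted Minkowski planes by their transitive groups of central automorphisms. In 2007 Steinke \cite{St} proved that a flat Minkowski plane belongs to one of only fourteen Klein--Kroll types, and gave examples for thirteen of them. The exception is type II.A.15. The gap is recorded again in \cite[Section 2.3]{Ho}, and to our knowledge it has remained open. A plane of this type must admit all homotheties whose centres lie on one line of a derived affine plane, and no further transitive groups of homotheties.

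In the first part of this paper (Sections 1 and 2) we give a flexible way of deforming the classical plane. The closest earlier construction is that of Artzy and Groh \cite{AG}, who replace the hyperbola $y=1/x$ by another curve and take all its images under dilatations. Their planes admit every translation, which is too much for type II.A.15. We let the shape of the curve depend on the position of the hyperbola relative to the diagonal. The axioms are then checked infinitesimally, and globalised by a covering argument. The tools are classical: Chebyshev systems \cite{KS} and Hadamard's principle for proper local homeomorphisms. Transversality is used in a related way for smooth geometries in \cite{BI}. In the second part (Section 3) we compute the symmetries of the new planes.

The results are arranged as follows.
\begin{enumerate}
\item Section 1 contains the definitions and the statement of Steinke's theorem.
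\item In Section 2 we attach a circle geometry $\M_\chi$ to every function $\chi$ obeying explicit bounds, and prove that it is a flat Minkowski plane (Theorem \ref{thm:plane}). For $\chi=0$ it is the classical plane.
\item In Section 3 we find the isomorphisms between these planes (Proposition \ref{prop:iso}) and realise all closed subgroups of the affine group as full automorphism groups (Theorem \ref{thm:groups}). The whole affine group gives type II.A.15 (Theorem \ref{thm:main}). We end with some examples.
\end{enumerate}

\section{Preliminaries}
\noindent
We first fix the terminology, following \cite{PS, St}. Let $\Sone=\R\cup\{\infty\}$. The \emph{points} are the elements of $\Sone\times\Sone$, and the \emph{generators} are the sets $\{x\}\times\Sone$ and $\Sone\times\{y\}$. Two points on a common generator are \emph{parallel}. A homeomorphism of $\Sone$ is identified with its graph.

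\begin{definition}
A \emph{flat Minkowski plane} is a set of homeomorphisms of $\Sone$, called \emph{circles}, with the following properties.
\begin{enumerate}
\item[(J)] Three pairwise non-parallel points lie on exactly one circle.
\item[(T)] If $K$ is a circle, $u\in K$, and $v\notin K$ is not parallel to $u$, then exactly one circle passes through $v$ and \emph{touches} $K$ at $u$, that is, meets $K$ in $u$ only.
\end{enumerate}
An \emph{isomorphism} is a bijection of the point set which maps the circles of one plane onto those of the other.
\end{definition}

Write $\G^+$ and $\G^-$ for the sets of orientation preserving and orientation reversing real M\"obius transformations. Both are connected $3$-manifolds, and $\G^+\cup\G^-$ is the \emph{classical} flat Minkowski plane.

\begin{remark}\label{rem:halves}
An orientation reversing homeomorphism of $\Sone$ has exactly two fixed points. Hence two circles of opposite orientation meet in exactly two points, and never touch. Moreover, three pairwise non-parallel points determine the orientation of any circle through them. Thus (J) and (T) can be checked separately for the two \emph{halves} of the circle set, formed by the circles of each orientation. This observation is standard, see \cite[Chapter 4]{PS}.
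\end{remark}

The \emph{derived affine plane} at a point $p$ consists of the points not parallel to $p$. Its lines are the traces of the circles through $p$ and of the generators not through $p$. The Klein--Kroll type is built from three kinds of automorphisms, each of which includes the identity by convention.

\begin{definition}[\cite{KK, Kl}]\label{def:KK}
Let $p,q$ be non-parallel points, $C$ a circle through $p$, and $G$ a generator.
\begin{enumerate}
\item A \emph{$(p,C)$-translation} fixes no point other than $p$, leaves $C$ invariant, and induces a translation of the derived plane at $p$. This notion depends only on $p$ and the pencil of circles touching $C$ at $p$. The plane is \emph{$(p,C)$-transitive} if these maps act transitively on $C\setminus\{p\}$. It has \emph{type} II if this happens for exactly one point and exactly one touching pencil.
\item A \emph{$G$-translation} has $G$ as its set of fixed points. The plane is \emph{$G$-transitive} if these maps act transitively on $H\setminus G$ for the generators $H$ which cross $G$. It has \emph{type} A if this happens for no $G$.
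\item A \emph{$\{p,q\}$-homothety} fixes $p$, $q$ and every circle through both. The plane is \emph{$\{p,q\}$-transitive} if these maps act transitively on $K\setminus\{p,q\}$ for each such circle $K$. It has \emph{type} 1 if there is no such pair. It has \emph{type} 15 if, for some point $p$ and some circle $C$ through $p$, the pairs in question are exactly the $\{p,q\}$ with $q\in C\setminus\{p\}$.
\end{enumerate}
\end{definition}

The other types are defined similarly and will not be needed. The following theorem is used only to interpret our result.

\begin{theorem}[Steinke \cite{St}; see also \cite{Ho}]\label{thm:St}
Every flat Minkowski plane has one of the types {\rm I.A.1, I.A.2, I.A.3, I.B.1, I.B.10, I.B.11, I.D.1, II.A.1, II.A.15, III.C.1, III.C.18, III.C.19, IV.A.1, VII.F.23}. There are examples of each of these types other than {\rm II.A.15}.
\end{theorem}

\section{Deformations of the classical plane}
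\noindent
We keep the half $\G^+$ and deform $\G^-$. The elements of $\G^-$ which fix $\infty$ will be called \emph{lines}. The remaining ones are the \emph{hyperbolas}
\[
g(x)=c+\frac{s^2}{x-b},\qquad b,c\in\R,\quad s>0.
\]
They form an open subset of $\G^-$ with coordinates $(b,c,s)$. Along a hyperbola we use the parameter
\[
w=w(g,x)=\frac{s}{x-b}\in\Sone,\qquad\text{so that}\qquad g(x)=c+sw .
\]
Put $\delta=1/50$ and
\[
\mathcal B=\big\{(b,c,s,w)\ :\ s>0,\ |b-c|\le s/2,\ 1/4\le |w|\le 1/2\big\}.
\]

\begin{definition}\label{def:profile}
A \emph{profile} is a smooth function $\chi(b,c,s,w)$ on $\R^2\times\R_{>0}\times\R$ which vanishes outside $\mathcal B$ and satisfies
\begin{equation}\label{bounds}
|\partial_w^k\chi|\le\delta\quad(0\le k\le3),\qquad
s\,|\partial_w^k\partial_t\chi|\le\delta\quad(0\le k\le 2,\ t\in\{b,c,s\}).
\end{equation}
For a hyperbola $g$ we set
\begin{equation}\label{deform}
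g^\chi(x)=c+s\big(w+\chi(b,c,s,w)\big),\qquad w=w(g,x),
\end{equation}
with $g^\chi(b)=\infty$. For a line $g$ we set $g^\chi=g$. Finally,
\[
\M_\chi=\G^+\cup\{g^\chi\ :\ g\in\G^-\}.
\]
\end{definition}

If $\chi$ is a profile, then so is $\varepsilon\chi$ for $0\le\varepsilon\le1$. We call a pair $(g,x)$ \emph{active} if $g$ is a hyperbola and $(b,c,s,w(g,x))\in\mathcal B$. In that case $x$ is finite. We denote by $j_xf$ the $1$-jet of a map $f$ at $x$, that is, its value together with its first derivative.

\begin{lemma}\label{lem:basic}
Let $\chi$ be a profile.
\begin{enumerate}
\item Each $g^\chi$ is a smooth orientation reversing diffeomorphism of $\Sone$. If $(g,x)$ is not active, then $g^\chi=g$ near $x$.
\item If $(g,x)$ is active, then
\[
|c-x|\le5s,\qquad |g(x)-x|\ge s,\qquad s/2\le |g^\chi(x)-x|<\infty,\qquad |(g^\chi)'(x)|<1 .
\]
\item The active pairs form a closed subset of $\G^-\times\R$.
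\item For every $x\in\Sone$, the jet $j_xg^{\varepsilon\chi}$ depends smoothly on $(\varepsilon,g)\in[0,1]\times\G^-$. It equals $j_xg$ for all $g$ in a neighbourhood of any given line.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $b,c,s$ the map $w\mapsto w+\chi$ has positive derivative and is the identity outside a compact set. As $\mathcal B$ is closed, (1) follows.

For (2), note that $|x-b|=s/|w|\le 4s$, and that
\begin{equation}\label{diag}
\frac{g^\chi(x)-x}{s}=w-\frac1w-\frac{b-c}{s}+\chi .
\end{equation}
On $\mathcal B$ we have $|w-1/w|\ge3/2$, which gives the two lower bounds. The derivative of $g^\chi$ is $-w^2(1+\chi_w)$.

For (3), let active pairs $(g_n,x_n)$ converge to $(g,x)$ with $x\in\R$. If $g$ is a hyperbola, then $(g,x)$ is active by continuity. If $g$ were a line, then $c_n=g_n(\infty)\to\infty$. By (2) we would get $s_n\to\infty$ and then $g_n(x_n)\to\infty$. This is impossible, because $g(x)$ is finite.

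For $x=\infty$, statement (4) follows from (1). For finite $x$ it follows from \eqref{deform} near a hyperbola, and from (1) and (3) near a line.
\end{proof}

The next lemma says that the infinitesimal variations of a deformed circle still form a Chebyshev system.

\begin{lemma}\label{lem:local}
Let $\chi$ be a profile and let $x_1,x_2,x_3\in\Sone$ be distinct. Then
\[
g\mapsto\big(g^\chi(x_1),g^\chi(x_2),g^\chi(x_3)\big)\qquad\text{and}\qquad
g\mapsto\big(j_{x_1}g^\chi,\ g^\chi(x_2)\big)
\]
are local diffeomorphisms from $\G^-$ to three-dimensional manifolds.
\end{lemma}

\begin{proof}
For $\chi=0$ this holds because a non-zero infinitesimal M\"obius transformation has at most two zeros, counted with multiplicity. By Lemma \ref{lem:basic}(4) it therefore holds near every line.

Let $g$ be a hyperbola and let $(\dot b,\dot c,\dot s)$ be a tangent vector at $g$. For fixed $x$ we have $s\dot w=\dot sw+\dot bw^2$. So the variation of $g^\chi(x)$ is $P(w)+E(w)$ for $x\ne b$, where
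\begin{align*}
P(w)&=\dot c+2\dot s\,w+\dot b\,w^2,\\
E(w)&=\dot s\,\chi+(\dot sw+\dot bw^2)\chi_w+s\,(\dot b\,\chi_b+\dot c\,\chi_c+\dot s\,\chi_s).
\end{align*}
The function $E$ vanishes for $|w|\ge1/2$. Near $x=b$, that is near $w=\infty$, we read the values in the chart $1/(y-c)$, with $c$ frozen. There the variation is $-s^{-2}w^{-2}P(w)$. Hence it vanishes to order at least $k$ at $w=\infty$ exactly when $\deg P\le2-k$.

Put $M=\max(|\dot b|,|\dot c|,|\dot s|)$ and $\eta=11\delta M$. For $|w|\le1/2$ the polynomial $\dot sw+\dot bw^2$ and its first two derivatives are bounded by $3M/4$, $2M$ and $2M$. So \eqref{bounds} gives
\[
|E''|\le\big(1+2+4+\tfrac34+3\big)\delta M\le\eta,
\]
and in the same way $|E|,|E'|\le\eta$.

Suppose that the tangent vector is killed by the differential of one of the two maps. Then the variation has three zeros $w_1,w_2,w_3\in\Sone$, listed with multiplicity. We have to show that $M=0$. If no $w_i$ lies in $[-1/2,1/2]$, then all three are zeros of $P$, and $P=0$. Otherwise we number them so that
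\[
|w_1|\le1/2\qquad\text{and}\qquad|w_2-w_1|\le|w_3-w_1|\le\infty .
\]
Now $-P$ is the Hermite interpolation polynomial of $E$ at the finite nodes. Newton's formula reads
\[
-P(w)=E(w_1)+E[w_1,w_2](w-w_1)+E[w_1,w_2,w_3](w-w_1)(w-w_2),
\]
where terms involving an infinite node are omitted. By the mean value theorem, the divided differences of first and second order are bounded by $\eta$ and $\eta/2$. Moreover,
\[
\big|E[w_1,w_2,w_3]\big|\,|w_2-w_1|\le\big|E[w_2,w_3]-E[w_1,w_2]\big|\le2\eta .
\]
Therefore $-P=A_0+A_1(w-w_1)+A_2(w-w_1)^2$ with $|A_0|\le\eta$, $|A_1|\le3\eta$ and $|A_2|\le\eta/2$. As $|w_1|\le1/2$, each of $|\dot b|,|\dot c|,|\dot s|$ is at most $3\eta$. Thus $M\le33\delta M$, and $M=0$.
\end{proof}

We pass from the local statement to a global one.

\begin{proposition}\label{prop:join}
Let $\chi$ be a profile and let $x_1,x_2,x_3\in\Sone$ be distinct. Let $Y$ be the set of triples of distinct elements of $\Sone$ whose cyclic orientation is opposite to that of $(x_1,x_2,x_3)$. Then $g\mapsto(g^\chi(x_1),g^\chi(x_2),g^\chi(x_3))$ is a homeomorphism from $\G^-$ onto $Y$.
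\end{proposition}

\begin{proof}
Consider the map
\[
\Phi:[0,1]\times\G^-\to[0,1]\times Y,\qquad
\Phi(\varepsilon,g)=\big(\varepsilon,\,g^{\varepsilon\chi}(x_1),\,g^{\varepsilon\chi}(x_2),\,g^{\varepsilon\chi}(x_3)\big).
\]
It is a local homeomorphism by Lemmata \ref{lem:basic}(4) and \ref{lem:local}. We show that it is proper.

Write $f_n=g_n^{\varepsilon_n\chi}$ and assume that $f_n(x_i)\to y_i$, where $y_1,y_2,y_3$ are distinct. We need a convergent subsequence of $(g_n)$. If for infinitely many $n$ none of the pairs $(g_n,x_i)$ is active, then $g_n(x_i)\to y_i$ along these $n$, and the M\"obius transformations $g_n$ converge. So we may assume that $(g_n,x_1)$ is active for all $n$. Passing to a subsequence, we may also assume that $w_n=w(g_n,x_1)$ and $\tau_n=(b_n-c_n)/s_n$ converge, and that $s_n\to s\in[0,\infty]$. We have
\[
b_n=x_1-s_n/w_n,\qquad c_n=b_n-\tau_ns_n,\qquad 1/4\le|w_n|\le1/2 .
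\]
There are three cases.
\begin{enumerate}
\item If $0<s<\infty$, then $g_n$ converges to a hyperbola, as required.
\item If $s=0$, then $b_n,c_n\to x_1$. For $x\ne x_1$ we get $w(g_n,x)\to0$, and hence $f_n(x)\to x_1$. So $y_2=y_3$, a contradiction.
\item If $s=\infty$, then $1/w(g_n,x)-1/w_n=(x-x_1)/s_n\to0$ for every finite $x$. By \eqref{diag} we have $|f_n(x)-x|\ge s_n/2$ for large $n$, and so $f_n(x)\to\infty$. At least two of the $x_i$ are finite, which is again a contradiction.
\end{enumerate}
Thus $\Phi$ is a proper local homeomorphism into a connected manifold with boundary. It is therefore a covering. It has a single sheet over $\varepsilon=0$, and hence a single sheet everywhere.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:plane}
For every profile $\chi$, the set $\M_\chi$ is a flat Minkowski plane. Its derived plane at $(\infty,\infty)$ is the real affine plane.
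\end{theorem}

\begin{proof}
The circles through $(\infty,\infty)$ are the undeformed Euclidean lines, which gives the last assertion. By Remark \ref{rem:halves} only the orientation reversing half needs attention, and in this proof all circles belong to that half. Axiom (J) is Proposition \ref{prop:join}.

For (T), let $K$ be a circle through $u=(x_1,y_1)$. Identify $\Sone$ smoothly with $\R/\mathbb Z$ so that $x_1=0$. For a circle $L$ through $u$, the map $h_L=K^{-1}\circ L$ is then an increasing diffeomorphism of $[0,1]$, with
\[
h_L'(0)=h_L'(1)=:\lambda(L).
\]
Its fixed points in $(0,1)$ correspond to the points of $K\cap L$ other than $u$. By (J) there is at most one of these if $L\ne K$.

\emph{Step 1. A circle $L\neq K$ through $u$ touches $K$ at $u$ if and only if $\lambda(L)=1$.}

If $\lambda(L)\ne1$, then $h_L(x)-x$ has opposite signs near $0$ and near $1$. So $h_L$ has a fixed point in $(0,1)$.

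Conversely, let $\lambda(L)=1$ and suppose that $h_L$ fixes some $x_2\in(0,1)$. By Lemma \ref{lem:local} there is a continuous family of circles $L_t$, defined for small $|t|$, with
\[
L_0=L,\qquad u\in L_t,\qquad h_{L_t}(x_2)=x_2,\qquad \lambda(L_t)=1+t .
\]
Choose $x_3\in(0,x_2)$, so that $h_L(x_3)\ne x_3$. Take $t\neq0$ small and of sign opposite to that of $h_L(x_3)-x_3$. Then $h_{L_t}(x)-x$ changes sign on $(0,x_3)$. Hence $L_t\ne K$ has three points in common with $K$, contrary to (J).

\emph{Step 2. Existence and uniqueness.}

Let $v=(x_2,y_2)\notin K$ be non-parallel to $u$. By Step 1, two circles through $v$ which touch $K$ at $u$ have the same $1$-jet at $x_1$. If they were distinct, Step 1 applied to this pair would show that they meet in $u$ only. This proves uniqueness.

By Proposition \ref{prop:join}, the circles through $u$ and $v$ form a connected subset of $\G^-$, and $\lambda$ is continuous on it by Lemma \ref{lem:basic}(4). All these circles satisfy $h_L(x_2)=z$, where $z=K^{-1}(y_2)\ne x_2$. Assume that $z>x_2$; the other case is symmetric. By (J) there is such a circle $L$ for which $h_L$ fixes a point of $(0,x_2)$. Then $h_L(x)>x$ for $x<1$ near $1$, so $\lambda(L)\le1$. There is also such a circle $L'$ for which $h_{L'}$ fixes a point of $(z,1)$. Then $h_{L'}(x)>x$ for $x>0$ near $0$, so $\lambda(L')\ge1$. Hence some circle through $u$ and $v$ has $\lambda=1$, and it touches $K$ at $u$.
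\end{proof}

\section{Automorphisms \& Klein--Kroll types}
\noindent
We turn to the symmetries of $\M_\chi$. Let $\Gamma$ be the group of affine maps
\[
\gamma_{a,d}(x)=ax+d,\qquad a\in\R\setminus\{0\},\quad d\in\R .
\]
It acts on points by $(x,y)\mapsto(\gamma x,\gamma y)$. It fixes the point $p=(\infty,\infty)$ and the diagonal circle $C=\{(x,x):x\in\Sone\}$, and it is transitive on
\[
\Omega=\{(x,y)\in\R^2\ :\ x\ne y\}.
\]
The complement of $\Omega$ consists of $C$ and the two generators through $p$. We let $\gamma=\gamma_{a,d}$ act on profiles by
\begin{equation}\label{action}
(\gamma\cdot\chi)\big(ab+d,\ ac+d,\ |a|s,\ \sgn(a)w\big)=\sgn(a)\,\chi(b,c,s,w).
\end{equation}
This action preserves the set $\mathcal B$ and the bounds \eqref{bounds}.

\begin{lemma}\label{lem:equiv}
For profiles $\chi,\chi'$ and $\gamma\in\Gamma$, we have $\gamma(\M_\chi)=\M_{\chi'}$ if and only if $\chi'=\gamma\cdot\chi$.
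\end{lemma}

\begin{proof}
Conjugation by $\gamma_{a,d}$ preserves $\G^+$ and the set of lines. It sends the hyperbola $(b,c,s)$ to the hyperbola $(ab+d,ac+d,|a|s)$, and multiplies the parameter $w$ by $\sgn(a)$. So \eqref{deform} and \eqref{action} give $\gamma g^\chi\gamma^{-1}=(\gamma g\gamma^{-1})^{\gamma\cdot\chi}$. Hence $\gamma(\M_\chi)=\M_{\gamma\cdot\chi}$.

It remains to see that the plane determines the profile. If $\M_\chi=\M_{\chi'}$, then $g^\chi$ and $g^{\chi'}$ are circles of the same plane which agree near $\infty$. They coincide by (J), and so $\chi=\chi'$.
\end{proof}

\begin{definition}
A circle $K$ of $\M_\chi$ is \emph{singular} at the point $(x,K(x))$ if it does not agree with a M\"obius transformation on any neighbourhood of $x$. By Lemma \ref{lem:basic}(1) and (2), such a point lies in $\Omega$, and $|K'(x)|<1$. The profile $\chi$ is \emph{full} if at every point of $\Omega$ some circle is singular.
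\end{definition}

\begin{proposition}\label{prop:iso}
Let $\chi$ and $\chi'$ be full profiles. The isomorphisms $\M_\chi\to\M_{\chi'}$ are exactly the elements $\gamma\in\Gamma$ with $\gamma\cdot\chi=\chi'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:equiv} it is enough to show that every isomorphism lies in $\Gamma$. Two distinct points are parallel exactly when no circle contains both. So an isomorphism permutes the generators, and either preserves or interchanges their two families. After composing with the flip $(x,y)\mapsto(y,x)$ if necessary, we obtain an isomorphism
\[
(x,y)\mapsto(\alpha x,\beta y),\qquad K\mapsto\beta K\alpha^{-1},
\]
from $\M_\chi$ onto $\mathcal N$. Here $\alpha,\beta$ are permutations of $\Sone$, and $\mathcal N$ is either $\M_{\chi'}$ or its image under the flip. In both cases the orientation preserving half of $\mathcal N$ is $\G^+$. The other half, $\mathcal N^-$, contains a non-empty open subset of $\G^-$, and also a map which is not M\"obius.

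\emph{Step 1. The maps $\alpha$ and $\beta$ are homeomorphisms.}

The group $\G^+$ is generated by its parabolic elements, so any two of its members are linked by a chain of touching circles. By Remark \ref{rem:halves}, all members of $\beta\G^+\alpha^{-1}$ therefore have the same orientation. Consequently $\beta\G^+\beta^{-1}$ consists of orientation preserving homeomorphisms. Like $\G^+$, it has exactly two orbits on ordered triples of distinct elements, and these must be the two orientation classes. Thus $\beta$ preserves or reverses the cyclic order, and is a homeomorphism. Since $\beta\alpha^{-1}$ is a circle, $\alpha$ is a homeomorphism too. In particular $\beta\G^+\alpha^{-1}$ is a whole half of $\mathcal N$.

\emph{Step 2. The maps $\alpha$ and $\beta$ are M\"obius transformations.}

Suppose that $\beta\G^+\alpha^{-1}=\mathcal N^-$. Then $\mathcal N^-$ is a coset of a group. It contains a non-empty open subset of $\G^-$, and the connected group $\G^+$ is generated by any neighbourhood of the identity. So $\mathcal N^-\supseteq\G^-$, and (J) forces equality. This is a contradiction.

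Hence $\beta\G^+\alpha^{-1}=\G^+$. It follows that $\beta\alpha^{-1}\in\G^+$ and that $\beta$ normalises $\G^+$. Compose $\beta$ with a M\"obius transformation to get a homeomorphism $\beta_0$ which normalises $\G^+$ and fixes $0,1,\infty$. The non-trivial translations are the elements of $\G^+$ whose only fixed point is $\infty$, so $\beta_0$ normalises the group of translations. Then $\beta_0$ is additive on $\R$, continuous and fixes $1$, so it is the identity. Thus $\beta$ and $\alpha$ are M\"obius transformations.

\emph{Step 3. Conclusion.}

By Step 2, the isomorphism maps singular points of circles to singular points. As both profiles are full and the flip preserves $\Omega$, it preserves $\Omega$. So it preserves the union of $C$ with the two generators through $p$. This gives $\alpha(\infty)=\beta(\infty)=\infty$ and $\alpha=\beta$, that is, $\alpha=\beta\in\Gamma$.

Elements of $\Gamma$ preserve slopes. At singular points, the circles of $\M_\chi$ have slopes of modulus less than $1$. Those of the flipped copy of $\M_{\chi'}$ have slopes of modulus greater than $1$. Hence no flip was applied.
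\end{proof}

It remains to choose profiles with prescribed stabilisers.

\begin{theorem}\label{thm:groups}
Let $\Delta$ be a closed subgroup of $\Gamma$. There are continuum many pairwise non-isomorphic flat Minkowski planes of the form $\M_\chi$ whose full automorphism group is $\Delta$.
\end{theorem}

\begin{proof}
Fix a smooth function $\chi_0(\tau,w)\not\equiv0$ which vanishes unless $|\tau|\le1/2$ and $1/4\le|w|\le1/2$, and which satisfies $\chi_0(-\tau,-w)=-\chi_0(\tau,w)$. Choose a smooth function $f\ge0$ with compact support on the manifold $\Delta\backslash\Gamma$, attaining its maximum only at the coset $\Delta$. Put $\kappa(\gamma)=1+f(\Delta\gamma)$. A left translation of $\Gamma$ which preserves $\kappa$ preserves the set $\Delta$ of its maxima. So $\kappa$ is invariant under left translation by $\gamma$ exactly when $\gamma\in\Delta$. For $\varepsilon>0$ define
\begin{equation}\label{chi}
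\chi(b,c,s,w)=\varepsilon\,\kappa\big(\gamma_{\sgn(w)s,\;b}\big)\,\chi_0\Big(\frac{b-c}{s},\,w\Big),
\end{equation}
with the value $0$ at $w=0$. This is smooth, because $\chi_0$ vanishes near $w=0$.

On each component of $\Gamma$, the operators $s\partial_b$ and $s\partial_s$ agree up to sign with left invariant vector fields. These descend to $\Delta\backslash\Gamma$, so they take $\kappa$ to bounded functions. Applied to $\tau=(b-c)/s$, the operators $s\partial_b$, $s\partial_c$, $s\partial_s$ give $1$, $-1$, $-\tau$. Hence $\chi$ is a profile for all small $\varepsilon$.

By \eqref{action} and the oddness of $\chi_0$, the profile $\gamma\cdot\chi$ is obtained from \eqref{chi} on replacing $\kappa$ by its left translate $\kappa(\gamma^{-1}\,\cdot\,)$. Since $\chi_0$ is non-zero somewhere for each sign of $w$, the profile determines $\kappa$. So the stabiliser of $\chi$ is $\Delta$.

Next we check that $\chi$ is full. Choose $\tau_0$ with $\chi_0(\tau_0,\cdot)\not\equiv0$, and let $w_0$ be the largest point of the support of this function. Let $(g,x)$ be a pair with $(\tau,w)=\pm(\tau_0,w_0)$. Then $g^\chi$ agrees with $g$ on one side of $x$. As $\kappa>0$, it does not agree with $g$ on any neighbourhood of $x$. So $g^\chi$ is singular at $(x,g(x))$. These points form a non-empty $\Gamma$-invariant subset of $\Omega$, which must be all of $\Omega$.

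By Theorem \ref{thm:plane} and Proposition \ref{prop:iso}, $\M_\chi$ is a flat Minkowski plane with automorphism group $\Delta$. The action \eqref{action} preserves $\sup|\chi|$, so different values of $\varepsilon$ give non-isomorphic planes.
\end{proof}

Taking $\Delta=\Gamma$ yields the planes we are looking for.

\begin{theorem}\label{thm:main}
There are continuum many pairwise non-isomorphic flat Minkowski planes of Klein--Kroll type {\rm II.A.15}.
\end{theorem}

\begin{proof}
Let $\M_\chi$ be a plane with automorphism group $\Gamma$, as given by Theorem \ref{thm:groups}. A non-trivial element $\gamma_{1,d}$ fixes only the point $p$. An element $\gamma_{a,d}$ with $a\ne1$ fixes exactly the four points of $\{t,\infty\}\times\{t,\infty\}$, where $t=d/(1-a)$. We go through Definition \ref{def:KK}.
\begin{enumerate}
\item The derived plane at $p$ is the real affine plane. The maps $\gamma_{1,d}$ are translations of it in the direction of $C$, and they act transitively on $C\setminus\{p\}$. No other automorphism has just one fixed point, and for $d\neq0$ the map $\gamma_{1,d}$ leaves no circle through $p$ of another slope invariant. So the plane has type II.
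\item No non-trivial automorphism fixes a generator pointwise. So the plane has type A.
\item Let $q=(t,t)$ with $t\in\R$. The maps $x\mapsto t+a(x-t)$, $a\ne0$, induce all Euclidean homotheties with centre $q$. So the plane is $\{p,q\}$-transitive. The only other pairs of non-parallel points fixed by a non-trivial automorphism are the pairs $\{(t,\infty),(\infty,t)\}$. The circle $(x-t)(y-t)=-1$ of $\G^+$ passes through both points, and $x\mapsto t+a(x-t)$ leaves it invariant only for $a=\pm1$. So the plane is not transitive for these pairs, and it has type 15.\qedhere
\end{enumerate}
\end{proof}

Together with Theorem \ref{thm:St} this completes the classification.

\begin{corollary}
The Klein--Kroll types of flat Minkowski planes are exactly the fourteen types listed in Theorem \ref{thm:St}.
\end{corollary}

\begin{example}
Let $\theta(t)=\exp\big(1/(t^2-1)\big)$ for $|t|<1$, and $\theta(t)=0$ otherwise. Keep all classical circles except the hyperbolas $y=c+s^2/(x-b)$, and replace these by
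\[
y=c+\frac{s^2}{x-b}+\varepsilon\,s\,\sgn(x-b)\;\theta\Big(\frac{2(b-c)}{s}\Big)\,\theta\Big(\frac{8s}{|x-b|}-3\Big).
\]
This is \eqref{chi} with $\kappa=1$. For all sufficiently small $\varepsilon>0$ we obtain a plane of type II.A.15, and no two of these planes are isomorphic. They tend to the classical plane as $\varepsilon\to0$.
\end{example}

\begin{example}
Let $\Delta=\{\gamma_{1,d}:d\in\R\}$ in Theorem \ref{thm:groups}. The translations along $C$ survive, but no non-trivial homothety does. The proof of Theorem \ref{thm:main} shows that these planes have type II.A.1. So both types in Theorem \ref{thm:St} which begin with II arise from the same deformation.
\end{example}

Our planes have one classical half, and all their circles are smooth. We do not claim that every plane of type II.A.15 has these properties, and a description of all planes of this type remains to be found.

\end{document}
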